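\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mass}{Mass}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fD}{\mathfrak{D}}
\title{The mass of integral lattices over a global field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\bf Introduction}

The mass of a genus of lattices has been studied since Smith, Minkowski and Siegel. It is a product of local factors, and the difficulty in making it explicit lies at the places above $2$. Belolipetsky and Gan [BG] found these factors for unimodular $\Z_2$-lattices by comparing their stabilizers with parahoric subgroups, and deduced the mass of the odd unimodular $\Z$-lattices of every signature. In rank $2n+1$ their answer is $\frac12M(2^n\pm1)$, where $M$ is a standard product of zeta values. Their method requires $2$ to be unramified in the base field.
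\vskip 5pt

Much more is now known about a single genus. The local density of an arbitrary lattice was computed by Gan and Yu [GY] in odd residue characteristic, by Cho [C] over unramified extensions of $\Q_2$, and recently by Cho, Lee and Lee [CLL] over all finite extensions of $\Q_2$. For earlier work on dyadic unimodular lattices, see Kirschmer [K] and the account in [CLL]. These results leave two questions open.
\vskip 5pt

The first concerns the total mass. Over a general number field, the lattices of given determinant and signature form many genera, whose densities depend on weights, norm groups and quadratic defects. One would like a formula as simple as that of [BG] for the mass of all of them together. Over $\Q$ this is a theorem of Ibukiyama and Saito [IS], and the factors at odd places are known ([IS], [Sa]). Hanke ([H1], [H2]) took up the problem over number fields, and evaluated the total mass in ranks $2$ and $3$ when $2$ splits completely. The second question concerns fields of characteristic $2$. There an odd lattice, that is, one with a non-alternating symmetric bilinear form, does not come from a quadratic form. Its isometry group is in general not reductive, and the formulas cited above do not apply.
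\vskip 5pt

We settle both questions. Over any global field of characteristic not $2$, we give in closed form the total mass of the integral lattices of {\em any rank $\geq3$, any signature and any determinant}, with a prescribed divisibility of the norm. For example, over every number field $F$, the unimodular lattices of rank $2n+1$ with given signatures and a given admissible discriminant have total mass
\[ \tfrac12M\,\bigl(2^{n[F:\Q]}\pm1\bigr), \]
however $2$ decomposes in $F$. In characteristic $2$, we give in closed form the mass of {\em every genus} of symmetric bilinear lattices, unimodular or not. This is the case of the mass formula for such lattices that remained after [GY] and [CLL].
\vskip 5pt

The first result uses neither the classification of dyadic lattices nor their densities. As in [IS], the total mass is an integral over symmetric matrices, which we split according to the rank of the reduction and sum by a $q$-series identity. What makes every dyadic field accessible is that we integrate characters of the Witt group; the field then enters only through averages over forms of rank $1$ and $2$. For the second result we construct a smooth model of the local stabilizer, following the pattern of [GY]. The main results are Theorems \ref{T:odd}, \ref{T:even} and \ref{T:two}. The formulas of [BG] are recovered after Corollary \ref{C:uni}.

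\section{\bf Basic Notions}

Let $F$ be a global field with adele ring $\A$. All places of a function field count as finite. At a finite place $v$ we have the valuation ring $A_v\subset F_v$, a uniformizer $\varpi_v$ and the residue cardinality $q_v$. An {\em ideal} is a formal product of finite places, $\N$ is its norm, and zeta and $L$-functions are products over the finite places.

For a number field, put $\deg F=[F:\Q]$ and let $\fD$ be the different. For a function field, put $\deg F=0$ and let $\fD$ be the divisor of a non-zero differential. In both cases put $d_F=\N\fD$. We give $A_v$ volume $1$, and use Lebesgue measure on $\mathbb{R}$ and twice Lebesgue measure on $\mathbb{C}$. Then $\A/F$ has volume $d_F^{1/2}$.
\vskip 5pt

Let $V$ be a $d$-dimensional $F$-space with a non-degenerate symmetric bilinear form $B$, and put $Q(x)=B(x,x)$. A {\em lattice} $L$ in $V$ is a family of $A_v$-lattices $L_v\subset V_v$, almost all spanned by one fixed basis of $V$. For a number field this is the usual notion, and for a function field it is a vector bundle on the complete curve. We write $L^*$ for the dual lattice and $\fd(L)$ for the ideal generated locally by the Gram determinant.
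\vskip 5pt

\noindent{\bf Definitions:}
\begin{itemize}
\item $L$ is {\em integral} if $L\subset L^*$, and {\em unimodular} if $L=L^*$.
\item If ${\rm char}\,F\ne2$ and $\fn$ is an integral ideal dividing $2$, then $L$ is {\em $\fn$-even} if it is integral and $Q(L_v)\subset\fn A_v$ for all $v$. Thus $\fn=(1)$ gives all integral lattices, and $\fn=(2)$ the even ones.
\item The {\em genus} of $L$ consists of the lattices in $V$ that are isometric to $L$ at every finite place.
\end{itemize}
\vskip 5pt

{\em Until the end of Section 5 we assume that ${\rm char}\,F\neq2$ and $\dim V\geq3$.} Let $G=SO(V)$. As in [BG], $\Mass(L)$ is the volume of $G(F)\backslash G(\A)$ for the measure which gives each $SO(L_v)$ volume $1$ and equals $\mu_{cpt}$ at infinity. Here $\mu_{cpt}$ is obtained from the invariant differential form of volume $1$ on the compact form of the group, by transport through an isomorphism over $\mathbb{C}$. If $V$ is totally definite, or $F$ is a function field, the mass is the sum of $1/\#SO(L')$ over the proper classes $L'$ in the genus.

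Let $\delta=\disc V=(-1)^{d(d-1)/2}\det V\in F^\times/F^{\times2}$. Let $\chi$ be the associated quadratic character and $\fd_\chi$ its conductor. The main term of the mass formula of [GHY] and [BG] is
\begin{equation}\label{E:M}
M=2\,d_F^{d(d-1)/4}\,\theta_d^{-\deg F}\cdot
\begin{cases}
\prod_{i=1}^n\zeta_F(2i),& d=2n+1,\\
\N\fd_\chi^{\,n-1/2}\,L(n,\chi)\prod_{i=1}^{n-1}\zeta_F(2i),& d=2n,
\end{cases}
\end{equation}
where
\[ \theta_{2n+1}=\prod_{i=1}^n\frac{(2\pi)^{2i}}{(2i-1)!},\qquad
\theta_{2n}=\frac{(2\pi)^n}{(n-1)!}\,\theta_{2n-1}. \]

Let $k$ be a completion of $F$, $\psi$ a non-trivial additive character of $k$, and $x$ a non-singular symmetric matrix over $k$ of any size $m$. We write $\gamma_\psi(x)$ for the Weil index of $y\mapsto\psi(y^Txy)$, and use the following facts from [W1] and [OM, \S63].
\begin{itemize}
\item[(W1)] $\gamma_\psi$ is a character of the Witt group. For even $m$ one has $\gamma_\psi(ax)=(a,\disc x)\gamma_\psi(x)$, where $(\ ,\ )$ is the Hilbert symbol.
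\item[(W2)] If $k$ is non-archimedean, there are exactly two spaces of given dimension $\geq3$ and given discriminant. Their Weil indices are opposite.
\item[(W3)] If $k$ is non-archimedean, $\gamma_\psi(x)=|\det2x|^{1/2}\int\psi(y^Txy)\,dy$. The measure is self-dual for $\psi$, and the integral is over any sufficiently large lattice, which can be taken the same for all unimodular $x$ of size $m$.
\item[(W4)] Over $\mathbb{C}$ the index is $1$. Over $\mathbb{R}$ it is $\exp(\pm2\pi i\sigma/8)$, where $\sigma$ is the number of positive minus the number of negative squares, and the sign depends only on $\psi$. For a form over $F$ and a non-trivial character of $\A/F$, the product of the local indices is $1$.
\end{itemize}

\section{\bf A Mass Formula}

We first express the total mass through local integrals. Fix $\fn$. At a finite place $v$ write
\[ k=F_v,\quad\OO=A_v,\quad\varpi=\varpi_v,\quad q=q_v,\quad t=q^{-1},\quad e=\ord2,\quad j=\ord\fn, \]
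so that $0\leq j\leq e$. Put
\[ [n]=\prod_{i=1}^n(1-t^{2i}),\qquad \nu_d=\vol GL_d(\OO)=\prod_{i=1}^d(1-t^i). \]
Let $c_\delta=\ord\fd_\chi$. Put $\xi=\chi_v(\varpi)$ if $c_\delta=0$ and $\xi=0$ otherwise. Set
\[ M_v=\frac{t^{(n+1)e}}{[n]}\quad(d=2n+1),\qquad
M_v=\frac{t^{2ne}\,q^{(n-1/2)c_\delta}}{(1-\xi t^n)\,[n-1]}\quad(d=2n). \]
Let $S_d^j$ be the group of symmetric $d\times d$ matrices over $\OO$ with diagonal entries in $\varpi^j\OO$, and let $\E_j$ denote the average over $S^j_d$ for Haar measure. Define a power series $\lambda_v(X)$ by
\begin{equation}\label{E:lambda}
M_v\,\lambda_v(X)=\frac{2t^{jd}}{\nu_d}\;\E_j\Bigl[1_{x\cong V_v}\cdot\bigl(q^{(d+1)/2}X\bigr)^{\ord\det x}\Bigr].
\end{equation}

\begin{Prop}\label{P:mass}
As $L$ runs over the genera of $\fn$-even lattices in $V$, we have the identity of formal Dirichlet series
\[ \sum_L\Mass(L)\,\N\fd(L)^{-s}=M\prod_v\lambda_v(q_v^{-s}). \]
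\end{Prop}

\begin{proof}
Let $x_0$ be a Gram matrix of $V$. The map $g\mapsto x=g^Tx_0g$ from $GL_d$ to the symmetric matrices is smooth, and its fibers are the cosets of $O(V)$. Let $\omega$ be the form $dg/dx$ on the fiber $O(V)$, and put $\mu_v=|\det x_0|_v^{(d+1)/2}|\omega|_v$. Then $\mu_v$ is the quotient of the invariant measures $|\det g|^{-d}dg$ and $|\det x|^{-(d+1)/2}dx$. By the product formula, the Tamagawa measure of $G$ is $d_F^{-d(d-1)/4}\prod_v\mu_v$.

For the form $x_0=1$ over $\mathbb{R}$, integration of $e^{-{\rm tr}\,g^Tg}\,dg$ along the fibers gives $SO(d)$ the volume
\[ \rho_d=\frac12\prod_{i=1}^d\frac{\pi^{i/2}}{\Gamma(i/2)}. \]
Up to sign, $(\det x_0)^{(d+1)/2}\omega$ is unchanged by a change of basis over $\mathbb{C}$. Hence $\prod_{v|\infty}\mu_v=\rho_d^{\deg F}\mu_{cpt}$. Since $G$ has Tamagawa number $2$ [W2],
\[ \Mass(L)=2\,d_F^{d(d-1)/4}\rho_d^{-\deg F}\prod_{v\ \rm finite}\mu_v(SO(L_v))^{-1}. \]

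The reflection in a vector whose $Q$-value has least valuation preserves $L_v$. So $SO(L_v)$ has index $2$ in $O(L_v)$, and a genus is a single orbit of $G(\A)$. The bases of $L_v$ form a coset of $GL_d(\OO)$. Integrating over this coset along the fibers gives
\[ \nu_d=2\mu_v(SO(L_v))\int|\det x|^{-(d+1)/2}dx, \]
where $x$ runs over the Gram matrices of $L_v$. As $S_d^j$ has volume $t^{jd}$, the right side of \eqref{E:lambda} is the sum of $X^{\ord\det L_v}/\mu_v(SO(L_v))$ over the classes of $\fn$-even lattices in $V_v$.

The genera with a given determinant ideal correspond to the families of local classes with that determinant, and at almost all places there is exactly one such class. It remains to check that $2d_F^{d(d-1)/4}\rho_d^{-\deg F}\prod_vM_v=M$. This follows from $\prod_vq_v^{\ord_v2}=2^{\deg F}$ and the duplication formula, which gives $\theta_{2n+1}=2^{n+1}\rho_{2n+1}$ and $\theta_{2n}=2^{2n}\rho_{2n}$.
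\end{proof}

\section{\bf Averages over Unimodular Forms}

In this section and the next, the place $v$ is fixed and matrices may have any size $d\geq0$. We consider three kinds of functions $\eta$ of a non-singular symmetric matrix.
\begin{itemize}
\item[(T)] $\eta=1$.
\item[(R)] $\eta(x)=\iota^d\chi'(\det x)$, where $\chi'$ is a ramified quadratic character of $k^\times$ of conductor $\varpi^c$, and $\iota^2=\chi'(-1)$. For even $d$ this is $\chi'(\disc x)$. Recall that either $c$ is even and $c\leq2e$, or $c=2e+1$.
\item[(W)] $\eta=\gamma_\psi$, where $\psi$ has {\em level} $c$, meaning that $\varpi^c\OO$ is the largest fractional ideal in its kernel. Here we define $\kappa\in\{0,1\}$ by $\kappa\equiv c-j\pmod2$.
\end{itemize}
Each $\eta$ depends only on the isometry class over $k$ and is multiplicative in orthogonal sums. The function $\eta'(x)=\eta(\varpi x)$ is of the same kind, with $c$ replaced by $c-1$ in case (W), and $\eta''=\eta$. We attach to $\eta$ the following numbers, for $0\leq j\leq e$.
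\[
\def\arraystretch{1.3}
\begin{array}{|c|c|c|}\hline
\eta&a&\phi_j\\ \hline
{\rm (T)}&1&1\\ \hline
{\rm (R)}&0&t^{\max(0,\,c-2j)}\\ \hline
{\rm (W)}&t^{e/2}\ (c\text{ even}),\quad0\ (c\text{ odd})&t^{e-j+\kappa}\\ \hline
\end{array}
\]

We shall repeatedly use the following observation. Since $j\leq e$, the groups $S^j$ are stable under $x\mapsto C^TxC$ for integral rectangular $C$. In particular, if $y\in S^j$ is unimodular, then $y^{-1}=y^{-1}yy^{-1}\in S^j$. For such $y$ we have, over $\OO$,
\begin{equation}\label{E:schur}
\begin{pmatrix}y&C\\C^T&z\end{pmatrix}\cong y\perp(z-C^Ty^{-1}C).
\end{equation}
If $z$ is uniformly distributed in $S^j$ and independent of $y$ and $C$, then so is the second summand.

\begin{Prop}\label{P:uni}
Let $u_d^j=\nu_d^{-1}\,\E_j[\eta(x)\cdot1_{x\ \rm unimodular}]$. Then
\[ u^j_{2n}=\frac{\phi_j^n}{[n]},\qquad u^0_{2n+1}=\frac{a\,\phi_0^n}{[n]},\qquad u^j_{2n+1}=0\quad(j\geq1). \]
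\end{Prop}

\begin{proof}
We claim first that $a$ is the average of $\eta(\langle u\rangle)$ over $u\in\OO^\times$. Only case (W) needs proof. The average of $\psi(uy^2)$ is $1$ if $\ord y^2\geq c$, is $-t/(1-t)$ if $\ord y^2=c-1$, and is $0$ otherwise. The self-dual volume of $\OO$ is $t^{-c/2}$. So (W3) gives $t^{e/2}$ for even $c$, and for odd $c$ the two contributions cancel.

Next let $(i,j)=(1,0)$ or $1\leq i=j\leq e$. Let $\phi_{i,j}$ be the average of $\eta\left(\begin{smallmatrix}\alpha&1\\1&\beta\end{smallmatrix}\right)$ over $\alpha\in\varpi^i\OO$ and $\beta\in\varpi^j\OO$. In case (R), for fixed $\alpha$ the discriminant $1-\alpha\beta$ is uniformly distributed in the group $1+\alpha\varpi^j\OO$. Hence $\phi_{i,j}$ is the probability that $\ord\alpha\geq c-j$, namely $t^{\max(0,c-i-j)}$.

In case (W), apply (W3) to $\psi(\alpha y_1^2+2y_1y_2+\beta y_2^2)$. Averaging over $\alpha$ and $\beta$ restricts the integral to the set where $2\ord y_1\geq c-i$ and $2\ord y_2\geq c-j$. On this set $\ord(2y_1y_2)\geq c$, so
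\[ \phi_{i,j}=t^{\,e-c+\lceil(c-i)/2\rceil+\lceil(c-j)/2\rceil}. \]
In all three cases we find $\phi_{j,j}=\phi_j$ for $j\geq1$, and
\begin{equation}\label{E:phi}
\phi_0=(1-t)a^2+t\phi_{1,0},\qquad a^2=\phi_{1,0}=\phi_0\ \text{ if }a\neq0.
\end{equation}

The first row of a unimodular $x$ contains a unit. If $x_{11}$ is a unit, split off $\langle x_{11}\rangle$ by \eqref{E:schur}. Otherwise take the first $i$ for which $x_{1i}$ is a unit, rescale the $i$-th basis vector to make $x_{1i}=1$, and split off the block with indices $1,i$. The second alternative has probability $t(1-t^{d-1})$ if $j=0$, and $1-t^{d-1}$ if $j\geq1$. Therefore
\begin{align*}
(1-t^d)\,u_d^0&=(1-t)a\,u^0_{d-1}+t\phi_{1,0}\,u^0_{d-2},\\
(1-t^d)\,u_d^j&=\phi_j\,u^j_{d-2}\qquad(j\geq1),
\end{align*}
with $u^j_0=1$ and $u^j_{-1}=0$. By \eqref{E:phi}, the stated values satisfy these recursions.
\end{proof}

\section{\bf Local Factors of Integral Lattices}

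We now allow any determinant. Put
\[ y_d^j(\eta)=\nu_d^{-1}\,\E_j\bigl[\eta(x)X^{\ord\det x}\bigr]\in\mathbb{C}[[X]]. \]
For a number $\phi\neq0$, define an operator $T_\phi$ on sequences $f=(f_d)_{d\geq0}$ by
\[ (T_\phi f)_d=\sum_{2i+m=d}\frac{\phi^i}{[i]}\,t^{m(m-1)/2}X^mf_m. \]

\begin{Lem}\label{L:rec}
Put $\phi_*=\phi_0$ if $a\neq0$, and $\phi_*=t^{-2}\phi_0$ if $a=0$. Then
\begin{align}
y^0_d(\eta)-a\,y^0_{d-1}(\eta)&=t^d\,\bigl(T_{\phi_*}y^0(\eta')\bigr)_d&&(d\geq1),\label{E:rec0}\\
y^j(\eta)&=T_{\phi_j}\,y^{j-1}(\eta')&&(j\geq1).\label{E:rec1}
\end{align}
Together with $y_0^0=1$, these relations for $\eta$ and $\eta'$ determine all the $y^j_d(\eta)$.
\end{Lem}

\begin{proof}
Sort the matrices $x$ by the radical of their reduction modulo $\varpi$. There are $t^{-m(d-m)}\nu_d/(\nu_m\nu_{d-m})$ subspaces of dimension $m$, and they contribute equally. The radical is spanned by the last $m$ basis vectors exactly when
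\[ x=\begin{pmatrix}y&\varpi C\\ \varpi C^T&\varpi z\end{pmatrix},\qquad y\text{ unimodular},\quad C\text{ integral},\quad z\in S_m^{j'}, \]
where $j'=\max(j-1,0)$. The divisibility conditions have probability $t^{m(d-m)+m(m\pm1)/2}$, with the upper sign for $j=0$ and the lower sign for $j\geq1$. As in \eqref{E:schur}, $x\cong y\perp\varpi z'$ with $z'$ uniform in $S_m^{j'}$ and independent of $y$. Hence
\[ y^j_d(\eta)=\sum_{m=0}^du^j_{d-m}\,t^{m(m\pm1)/2}X^m\,y_m^{j'}(\eta'). \]
For $j\geq1$ this is \eqref{E:rec1}, by Proposition \ref{P:uni}. For $j=0$, that proposition and \eqref{E:phi} show that $u^0_l-au^0_{l-1}$ vanishes for odd $l$ and equals $t^{2i}\phi_*^i/[i]$ for $l=2i$. This gives \eqref{E:rec0}.

On the right of \eqref{E:rec0}, $y_d^0(\eta')$ carries the factor $X^d$. So the pair of equations for $\eta$ and $\eta'$ has only one solution in power series, by induction on $d$.
\end{proof}

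To write down the solution, set
\[ b_n(z)=\frac1{[n]\prod_{i=0}^{n-1}(1-t^{2i}z)},\qquad w=tX^2,\qquad
p_n=b_n(t^3X^2),\qquad\tilde p_n=(1-t^{2n})p_n, \]
and, for $c\in\{0,2,\dots,2e,2e+1\}$,
\[ R(c)=\begin{cases}t^{(c-2j)n}p_n,&c\geq2j,\\
p_n+\tilde p_n\sum_{i=1}^{j-c/2}w^i,&c\leq2j.\end{cases} \]
Case (T) of the next proposition with $j=0$ is Igusa's integral of the symmetric determinant [I].

\begin{Prop}\label{P:y}
The series $y^j_d(\eta)$ are as follows.
\[
\def\arraystretch{2.2}
\begin{array}{|c|c|c|}\hline
\eta&d=2n&d=2n+1\\ \hline
{\rm (T)}&R(0)+\tilde p_nw^j\dfrac{tX}{1-tX}&\dfrac{X^jp_n}{1-tX}\\ \hline
{\rm (R)}&R(c)&0\\ \hline
{\rm (W)}&\phi_j^n\,b_n(t^2X^2)&\dfrac{t^{e/2}X^j(tX)^\kappa}{1-t^2X^2}\,\phi_j^n\,b_n(t^4X^2)\\ \hline
\end{array}
\]
\end{Prop}

\begin{proof}
We check the relations of Lemma \ref{L:rec}. A limiting case of the $q$-Chu--Vandermonde sum [GR, (1.5.2)], in base $t^2$, is
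\[ \sum_{m=0}^n\frac{t^{2m(m-1)}z^m\,b_m(z)}{[n-m]}=b_n(z). \]
It gives two rules:
\begin{equation}\label{E:rules}
\begin{aligned}
f_{2m}&=\beta^mb_m(z),&z&=tX^2\beta/\phi&&\Longrightarrow&(T_\phi f)_{2n}&=\phi^nb_n(z),\\
f_{2m+1}&=\beta^mb_m(z),&z&=t^3X^2\beta/\phi&&\Longrightarrow&(T_\phi f)_{2n+1}&=X\phi^nb_n(z).
\end{aligned}
\end{equation}
From the definition of $b_n$ we also have
\begin{equation}\label{E:contig}
\frac{b_{n-1}(t^2z)}{1-z}=(1-t^{2n})b_n(z),\qquad(1-z)b_n(z)=(1-t^{2n}z)b_n(t^2z).
\end{equation}

{\em Case} (W). We have $\phi_{j-1}(\eta')=t\phi_j(\eta)$ and $\phi_0(\eta')=t\phi_*(\eta)$. So \eqref{E:rules} applies with $\beta/\phi=t$. It gives \eqref{E:rec1} at once, and also \eqref{E:rec0} when $c$ is odd. When $c$ is even, put $z=t^2X^2$. After removing a power of $t^{e/2}$, relation \eqref{E:rec0} for even and odd $d$ becomes
\[ b_n(z)-\frac{b_{n-1}(t^2z)}{1-z}=t^{2n}b_n(z),\qquad
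\frac{b_n(t^2z)}{1-z}-b_n(z)=\frac{t^{2n}z\,b_n(t^2z)}{1-z}. \]
These are the identities \eqref{E:contig}.

{\em Case} (T). On sequences supported in even degrees, \eqref{E:rules} shows that $T_1$ takes $p-\tilde p=(t^{2n}p_n)$ to $p$, and fixes $b(w)$. By \eqref{E:contig}, $(1-w)b(w)=(1-w)p+w\tilde p$. It follows that
\begin{equation}\label{E:T1}
T_1\tilde p=w\tilde p,\qquad T_1p=p+w\tilde p.
\end{equation}
In odd degrees, $T_1$ multiplies $p$ by $X$. This proves \eqref{E:rec1}. Relation \eqref{E:rec0} becomes
\begin{align*}
p_n+\frac{tX\tilde p_n-p_{n-1}}{1-tX}&=t^{2n}\Bigl(p_n+\frac{w\tilde p_n}{1-tX}\Bigr),\\
\frac{p_n-tX\tilde p_n}{1-tX}-p_n&=\frac{t^{2n+1}Xp_n}{1-tX}.
\end{align*}
Both follow from $p_n-\tilde p_n=t^{2n}p_n$ and $p_{n-1}=(1-t^{2n}w)\tilde p_n$.

{\em Case} (R). If $c\geq2j$, which includes $j=0$, use \eqref{E:rules} with $\beta/\phi=t^2$. If $c<2j$, then $c$ is even, $c\leq2(j-1)$ and $\phi_j=1$, so \eqref{E:T1} applies.
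\end{proof}

It remains to isolate the space $V_v$ by Fourier inversion. Let $d=\dim V$ again, and define $\epsilon_v$ as follows.
\begin{itemize}
\item If $d=2n+1$, put $\epsilon_v=1$ if $V_v$ has Witt index $n$, and $\epsilon_v=-1$ otherwise. By (W1) and (W2), $\epsilon_v=\gamma_\psi(V_v)/\gamma_\psi(\langle\delta\rangle)$ for every $\psi$.
\item If $d=2n$ and $c_\delta>0$, put $\epsilon_v=0$.
\item If $d=2n$ and $c_\delta=0$, put $\epsilon_v=\gamma_\psi(V_v)$, where $\psi$ has level congruent to $j$ modulo $2$. By (W1), this is independent of $\psi$, and its square is $(-1,\delta)=1$.
\end{itemize}
For an integer $N\geq0$ let
\[ H_v(N)=1+(1-\xi t^n)\sum_{i=1}^Nq^{(2n-1)i}, \]
and let $H_v(N)=0$ for all other $N\in\frac12\Z$.

\begin{Thm}\label{T:local}
(i) Let $d=2n+1$, and define $\kappa\in\{0,1\}$ by $\ord\delta\equiv j+\kappa\pmod2$. Then
\[ \lambda_v(X)=\frac{X^{j+\kappa}}{2(1-q^{2n}X^2)}\left(\frac{q^{n(e-j+\kappa)}}{\prod_{i=1}^n(1-q^{2i-1}X^2)}+\frac{\epsilon_v}{\prod_{i=0}^{n-1}(1-q^{2i}X^2)}\right). \]
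(ii) Let $d=2n$ and $f=e-c_\delta/2$. Then
\[ \lambda_v(X)=\frac12\left(\frac{\sum_{m\geq0}H_v(m/2+f-j)X^m}{\prod_{i=1}^{n-1}(1-q^{2i}X^2)}+\frac{\epsilon_v\,q^{n(e-j)}}{\prod_{i=1}^n(1-q^{2i-1}X^2)}\right). \]
\end{Thm}

\begin{proof}
The group $k^\times/k^{\times2}$ has order $4q^e$, and half of its elements have even valuation.

(i) Let $\epsilon(x)$ be the sign attached as above to the space defined by $x$. Multiplication of $x$ by a unit $u$ preserves the measure on $S^j_d$, the sign $\epsilon(x)$ and $\ord\det x$, and it multiplies $\disc x$ by $u$. So, given $\epsilon(x)$ and $\ord\det x$, the discriminant is equidistributed among $2q^e$ classes. Thus
\[ \nu_d^{-1}\E_j\bigl[1_{x\cong V_v}X^{\ord\det x}\bigr]=\tfrac14t^e(P+\epsilon_vP'), \]
where $\nu_dP$ and $\nu_dP'$ are the parts of degree $\equiv j+\kappa\pmod2$ of $\E_j[X^{\ord\det x}]$ and $\E_j[\epsilon(x)X^{\ord\det x}]$.

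Take $\psi$ of level $c\equiv j+\kappa$. We have $\gamma_\psi(x)=\epsilon(x)\gamma_\psi(\langle\disc x\rangle)$. By the computation of $a$, the average of $\gamma_\psi(\langle u\varpi^m\rangle)$ over the units is $t^{e/2}$ if $m\equiv c$, and $0$ otherwise. Hence $P'=t^{-e/2}y_d^j(\gamma_\psi)$, and Proposition \ref{P:y} gives
\[ P=\frac{X^j(tX)^\kappa}{1-t^2X^2}\,b_n(t^3X^2),\qquad
P'=\frac{X^j(tX)^\kappa}{1-t^2X^2}\,t^{n(e-j+\kappa)}b_n(t^4X^2). \]
Now replace $X$ by $q^{n+1}X$ and substitute in \eqref{E:lambda}.
\vskip 5pt

(ii) Take $\psi$ of level $\equiv j$. Let $\nu_dP$ and $\nu_dP'$ be the averages of $1_{\disc x=\delta}X^{\ord\det x}$ and of $\gamma_\psi(x)1_{\disc x=\delta}X^{\ord\det x}$. By (W2),
\begin{equation}\label{E:PP}
M_v\lambda_v(X)=t^{2nj}\bigl(P+\gamma_\psi(V_v)^{-1}P'\bigr)(q^{n+1/2}X).
\end{equation}

By (W1), $P'=\frac14t^e\sum_\alpha(\alpha,\delta)\,y^j_d(\gamma_{\psi(\alpha\,\cdot)})$, where $\alpha$ runs over the square classes. The last factor depends only on the parity of $\ord\alpha$. So $P'=0$ if $c_\delta>0$, and otherwise
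\[ P'=\tfrac12t^{n(e-j)}(1+\xi t^n)\,b_n(t^2X^2). \]
This gives the second term in (ii).

Similarly, $P=\frac14t^e\sum_{\chi'}\chi'(\delta)\,y^j_d(\chi'\circ\disc)$, where $\chi'$ runs over the characters of $k^\times/k^{\times2}$. A ramified $\chi'$ of conductor $\varpi^c$ has $y^j_d=R(c)$. The two unramified characters are covered by case (T), with $\pm X$ in place of $X$.

For $0\leq h\leq e$, the characters of conductor dividing $\varpi^{2h}$ form a group of order $2q^h$. They are all trivial on $\delta$ exactly when $h\leq f$. (This is the standard relation between quadratic defects and conductors; see [OM, \S63A]. Note that $f=-\frac12$ when $\ord\delta$ is odd.) Moreover,
\[ R(2h)-R(2h+2)=\begin{cases}\tilde p_nw^{j-h},&0\leq h<j,\\ \tilde p_nt^{2n(h-j)},&j\leq h<e.\end{cases} \]
Sum by parts over the conductor. The difference with index $h<e$ gets the weight $2q^h$ if $h\leq f$, and $0$ otherwise. The remaining terms vanish unless $f=e$, and then they add up to
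\[ 2q^e\bigl(R(2e)+\xi R(2e+1)\bigr)=2q^e\,\ell\,\tilde p_nt^{2n(e-j)},\qquad\ell=(1-\xi t^n)^{-1}. \]
The extra term of case (T) contributes $2\tilde p_nw^j\sum(tX)^m$, over the $m>0$ with $m\equiv\ord\delta\pmod 2$. Since $q^hw^{j-h}=q^j(tX)^{2(j-h)}$, we obtain
\[ P=\tfrac12t^{e-j}\,\tilde p_n\Bigl(\sum_m(tX)^m+\sum_{0\leq i\leq f-j}\ell_i\,t^{(2n-1)i}\Bigr). \]
Here $m$ runs over the positive integers for which $m/2+f-j$ is an integer $\geq0$, and $\ell_i=1$ except that $\ell_{f-j}=\ell$.

We have $\ell H_v(N)=\ell+\sum_{i=1}^Nq^{(2n-1)i}$, and $\ell=1$ if $f<j$. So when $X$ is replaced by $q^{n+1/2}X$, the bracket becomes
\[ t^{(2n-1)(f-j)}\,\ell\,(1-X^2)\sum_{m\geq0}H_v(m/2+f-j)X^m, \]
while $\tilde p_n^{-1}$ becomes $[n-1]\prod_{i=0}^{n-1}(1-q^{2i}X^2)$. The total power of $t$ in \eqref{E:PP} is then $t^{e+(2n-1)f}=t^{2ne}q^{(n-1/2)c_\delta}$. This gives the first term in (ii).
\end{proof}

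\section{\bf Local Stabilizers in Characteristic Two}

{\em In this section $F$ has characteristic $2$, and $d\geq1$ is arbitrary.} We define
\[ \Mass(L)=\sum_{L'}\frac1{\#O(L')}, \]
where $L'$ runs over the isometry classes in the genus of $L$. The groups $O(L')$ are finite, but there may be infinitely many classes.

Choose a non-square $\tau\in F$. Then $F=F^2\oplus\tau F^2$. Since $d\tau\neq0$, also $F_v=F_v^2\oplus\tau F_v^2$ for every $v$. The map $Q$ is additive, so $Q=l_0^2+\tau l_1^2$ for linear forms $l_0,l_1$. Hence
\[ V_0=\{x\in V:Q(x)=0\} \]
is a subspace of codimension at most $2$, and its formation commutes with completion. The form $B$ is alternating on $V_0$. Let $r=\dim V_0$, and let $2n$ be the rank of $B$ on $V_0$. The use of $V_0$ to describe the forms and their isometries over a field is classical (cf.\ [D], [Mi]).

For an alternating $r\times r$ matrix $\beta$ over a field of characteristic $2$, let $G_\beta$ be the algebraic group of $r\times r$ matrices $Z$ with
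\[ Z+Z^T+Z^T\beta Z=0, \]
under the law $Z+Z'+Z\beta Z'$.

\begin{Lem}\label{L:group}
If $\beta$ has rank $2m$, then $G_\beta=Sp_{2m}\ltimes U$, where $U$ is an extension of a vector group by a vector group, and $\dim G_\beta=r(r+1)/2$. Over a field with $q$ elements, $G_\beta$ has $q^{r(r+1)/2}\prod_{i=1}^m(1-q^{-2i})$ points.
\end{Lem}

\begin{proof}
We may take $\beta=J\oplus0$ with $J$ invertible, and write $Z$ in blocks accordingly. The map $Z\mapsto1+Z_{11}J$ is a homomorphism onto $Sp(J)$, split by the matrices $Z_{11}\oplus0$. Its kernel $U$ is given by
\[ Z_{11}=0,\qquad Z_{21}=Z_{12}^T,\qquad Z_{22}+Z_{22}^T=Z_{12}^TJZ_{12}. \]
The right side of the last equation is alternating. So $Z\mapsto Z_{12}$ maps $U$ onto a vector group, with a section as a map of varieties, and its kernel is the group of symmetric matrices $Z_{22}$. The dimension and the order follow.
\end{proof}

Identify $V\otimes V$ with ${\rm End}(V)$ by $(x\otimes y)(z)=B(y,z)x$. The adjoint $Z\mapsto Z^*$ interchanges the two factors. Put
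\[ \Phi(Z)=Z+Z^*+Z^*Z,\qquad G=\{1+Z:\ Z\in V_0\otimes V_0,\ \Phi(Z)=0\}. \]
Thus $G\cong G_\beta$, where $\beta$ is a Gram matrix of $V_0$.

\begin{Lem}\label{L:tam}
The isometry groups of $V$ and $V_v$ are $G(F)$ and $G(F_v)$. The Tamagawa number of $G$ is $1$.
\end{Lem}

\begin{proof}
If $g$ is an isometry, then $Q(gx-x)=Q(gx)+Q(x)=0$. So $Z=g-1$ and $Z^*=g^{-1}-1$ both have image in $V_0$, that is, $Z\in V_0\otimes V_0$. The equation $g^*g=1$ is $\Phi(Z)=0$. This proves the first statement.

Symplectic groups and vector groups have Tamagawa number $1$ [W2]. The groups in Lemma \ref{L:group} have no characters, and the quotient maps there have sections as maps of varieties. So the Tamagawa numbers multiply, by Fubini's theorem (cf.\ [Oe]).
\end{proof}

Now let $L$ be any lattice in $V$, and put
\[ \Lambda=L\cap V_0,\qquad\Lambda'=L^*\cap V_0. \]
These play the part of the even sublattice in [BG]. Fix $v$, and write $\OO$, $\varpi$, $q$ as before. Choose a basis $e_1,\dots,e_r$ of $\Lambda_v$ such that the $\varpi^{-a_i}e_i$ form a basis of $\Lambda'_v$, with $a_i\in\Z$. Since $B(\Lambda_v,\Lambda_v')\subset\OO$, the numbers
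\[ \beta_{ik}=\varpi^{-\max(a_i,a_k)}B(e_i,e_k) \]
lie in $\OO$. For $a\in\Z$, let $2n_a$ be the rank modulo $\varpi$ of the alternating matrix $(\beta_{ik})_{a_i=a_k=a}$. Define
\begin{equation}\label{E:lam2}
\lambda_{L_v}=q^{\frac12\sum_{i<k}|a_i-a_k|}\cdot
\frac{\prod_{i=1}^n(1-q^{-2i})}{\prod_a\prod_{i=1}^{n_a}(1-q^{-2i})}.
\end{equation}
For almost all $v$, every $a_i$ is $0$ and $n_0=n$, so that $\lambda_{L_v}=1$.

Let $\mathcal{R}$ be the $\OO$-lattice with basis $E_{ik}=\varpi^{-\min(a_i,a_k)}e_i\otimes e_k$.

\begin{Thm}\label{T:model}
The equation $\Phi(Z)=0$ on $\mathcal{R}$ defines a smooth model $\underline{G}$ of $G$ over $\OO$ with $\underline{G}(\OO)=O(L_v)$. Its Lie algebra is the lattice of symmetric tensors in $\mathcal{R}$, and
\[ \#\underline{G}(\OO/\varpi)=q^{r(r+1)/2}\prod_a\prod_{i=1}^{n_a}(1-q^{-2i}). \]
\end{Thm}

\begin{proof}
We have ${\rm End}(L_v)=L_v\otimes L_v^*$, and $\Lambda_v$, $\Lambda_v'$ are direct summands of $L_v$, $L_v^*$. So the $Z\in V_{0,v}\otimes V_{0,v}$ for which both $Z$ and $Z^*$ preserve $L_v$ form the lattice
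\[ (\Lambda_v\otimes\Lambda_v')\cap(\Lambda'_v\otimes\Lambda_v)=\mathcal{R}. \]
Hence $\mathcal{R}$ is stable under products and adjoints, and $\underline{G}$ is a group scheme. By Lemma \ref{L:tam}, $\underline{G}(\OO)=O(L_v)$.

Since $B$ is alternating on $V_0$, the polynomial map $\Phi$ takes values in the submodule $\mathcal{R}^{alt}$ of tensors whose matrix in the basis $E_{ik}$ is symmetric with zero diagonal. At a geometric point $g=1+Z$ of $\underline{G}$, the differential of $\Phi$ is
\[ Y\mapsto g^*Y+(g^*Y)^*. \]
Left multiplication by $g^*$ is invertible, because $g^*g=1$. The map $Y\mapsto Y+Y^*$ takes $\mathcal{R}$ onto $\mathcal{R}^{alt}$. So the differential is surjective, and $\underline{G}$ is smooth with the stated Lie algebra.

To count points, we need the multiplication of $\mathcal{R}$ modulo $\varpi$. If $a_i\leq a_l$, then $E_{ik}E_{k'l}=\varpi^N\beta_{kk'}E_{il}$, where
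\[ N=\bigl(a_i-\min(a_i,a_k)\bigr)+\bigl(\max(a_k,a_{k'})-\min(a_{k'},a_l)\bigr). \]
Thus $N\geq0$, with equality exactly when $a_i\leq a_k\leq a_{k'}\leq a_l$. Divide matrices into blocks according to the values of the $a_i$, and let $r_a$ be the multiplicity of $a$. The equations of the special fiber are then
\[ Z_{ab}+Z_{ba}^T+\sum_{a\leq c\leq c'\leq b}Z_{ca}^T\,\beta_{cc'}\,Z_{c'b}=0\qquad(a\leq b). \]
For $a=b$ this says that $Z_{aa}\in G_{\beta_{aa}}$. Choose such diagonal blocks, and choose the blocks below the diagonal arbitrarily. For $a<b$, the block $Z_{ab}$ occurs in its equation with the coefficient $1+Z_{aa}^T\beta_{aa}$, which has the inverse $1+Z_{aa}\beta_{aa}$. The only other blocks above the diagonal in that equation are the $Z_{c'b}$ with $c'>a$. By induction on $b-a$, there is a unique solution. Hence
\[ \#\underline{G}(\OO/\varpi)=q^{\sum_{a<b}r_ar_b}\prod_a\#G_{\beta_{aa}}(\OO/\varpi), \]
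and Lemma \ref{L:group} completes the proof.
\end{proof}

\section{\bf Mass of Integral Lattices}

Suppose first that ${\rm char}\,F\neq2$ and $d\geq3$. Fix the discriminant $\delta$ and the real signatures $\sigma_v$ (positive minus negative squares) of some $d$-dimensional space, and fix an integral ideal $\fn$ dividing $2$. Put
\[ \mathcal{M}(s)=\sum_L\Mass(L)\,\N\fd(L)^{-s}, \]
where $L$ runs over the genera of $\fn$-even lattices in all the spaces with these invariants, the spaces being taken up to isometry. The identities below hold formally, ideal by ideal, so they give the total mass for each determinant. The constant $M$ is that of \eqref{E:M}.

\begin{Thm}\label{T:odd}
Let $d=2n+1$, and let $\fa$ be the square-free integral ideal for which $\delta\fn\fa$ is the square of an ideal. Then
\begin{multline*}
\mathcal{M}(s)=\frac M2\,\N(\fn\fa)^{-s}\,\zeta_F(2s-2n)\\
\times\left(\N(2\fa/\fn)^n\prod_{i=1}^n\zeta_F(2s-2i+1)+\epsilon\prod_{i=0}^{n-1}\zeta_F(2s-2i)\right),
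\end{multline*}
where $\epsilon=(-1)^m$ and $m$ is the number of real places with $\sigma_v\equiv\pm3\pmod8$.
\end{Thm}

In even dimension we need the analogue over $F$ of a divisor sum of Cohen [Co]. For an integral ideal $\ff$ put
\[ H(\ff)=\sum_{\mathfrak{b}|\ff}\N\mathfrak{b}^{\,2n-1}\prod_{\mathfrak{p}|\mathfrak{b}}\bigl(1-\chi(\mathfrak{p})\N\mathfrak{p}^{-n}\bigr), \]
where $\chi(\mathfrak{p})=0$ if $\mathfrak{p}$ divides $\fd_\chi$.

\begin{Thm}\label{T:even}
Let $d=2n$. Then
\begin{multline*}
\mathcal{M}(s)=\frac M2\Biggl(\,\sum_{4\fd=\fn^2\fd_\chi\ff^2}\frac{H(\ff)}{\N\fd^{\,s}}\cdot\prod_{i=1}^{n-1}\zeta_F(2s-2i)\\
+\epsilon\,\N(2/\fn)^n\prod_{i=1}^n\zeta_F(2s-2i+1)\Biggr),
\end{multline*}
where the sum is over pairs of integral ideals $\fd,\ff$. Here $\epsilon=0$ if $\fd_\chi\neq(1)$. If $\fd_\chi=(1)$, then $\sigma=\sum_v\sigma_v$ is divisible by $4$, and $\epsilon=(-1)^{\sigma/4}\chi(\fn\fD)$.
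\end{Thm}

\begin{proof}[Proof of Theorems \ref{T:odd} and \ref{T:even}]
Theorem \ref{T:local} has the shape $\lambda_v=\frac12(C_v+\epsilon_vD_v)$, where $C_v$ and $D_v$ depend on $V_v$ only through $\delta$. Fix one space $V$ with the given invariants. By the Hasse--Minkowski theory [OM, 66:4 and 72:1], all such spaces are obtained, once each, by replacing $V_v$ with the other space of discriminant $\delta$ at an even number of finite places. Each replacement changes $\epsilon_v$ to $-\epsilon_v$.

Consider the coefficient of one ideal $\fd$. Let $S$ be a non-empty finite set of finite places, containing those that divide $2\fd\fd_\chi$ and those at which $V_v$ has no unimodular lattice. For $v\notin S$, the series $C_v$ and $D_v$ have constant term $1$, and so $\epsilon_v=1$. A space modified outside $S$ therefore contributes nothing. Summing Proposition \ref{P:mass} over the even subsets of $S$ gives
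\[ \mathcal{M}(s)=\frac M2\Bigl(\prod_vC_v(q_v^{-s})+\epsilon\prod_vD_v(q_v^{-s})\Bigr),\qquad\epsilon=\prod_{v\ \rm finite}\epsilon_v. \]
The two Euler products are those in the statements.

To evaluate $\epsilon$, take the standard character $\psi$ of $\A/F$, defined by the trace or by the chosen differential. It has level $-\ord_v\fD$ at $v$, and it is the same at all real places. For odd $d$, (W4) shows that $\epsilon$ is the product of the signs $\gamma_{\psi_v}(V_v)/\gamma_{\psi_v}(\langle\delta\rangle)$ over the real places. Such a sign is $1$ exactly when $\sigma_v\equiv\pm1\pmod8$. For even $d$ and $\fd_\chi=(1)$, (W1) gives
\[ \epsilon_v=\chi_v(\varpi_v)^{\ord_v(\fn\fD)}\gamma_{\psi_v}(V_v). \]
By (W4), $\epsilon=\chi(\fn\fD)\exp(\pm2\pi i\sigma/8)$. Since $\epsilon=\pm1$, the claim follows.
\end{proof}

Taking the coefficient of the unit ideal, we obtain:

\begin{Cor}\label{C:uni}
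Suppose that $\delta$ has even valuation at every finite place, as it must for a unimodular lattice.

(i) If $d=2n+1$, the total mass of the unimodular lattices with the given discriminant and signatures is
\[ \tfrac12M\bigl(2^{n\deg F}+\epsilon\bigr). \]

(ii) If $d=2n$, the total mass of the $\fn$-even unimodular lattices with the given discriminant and signatures is
\[ \tfrac12M\bigl(H(\ff)+\epsilon\,\N(2/\fn)^n\bigr) \]
when $(4)=\fn^2\fd_\chi\ff^2$ with $\ff$ integral, and is $0$ otherwise.
\end{Cor}

\noindent{\bf Remarks:} (i) Let $F=\Q$. Part (i) of the corollary is the formula of [BG] in odd rank. In even rank, the mass of the odd lattices is the value for $\fn=(1)$ minus the value for $\fn=(2)$. If $\sigma\equiv2\pmod4$, this is $M/2$. If $4\mid\sigma$, then $\epsilon=(-1)^{\sigma/4}$ and $H(2)=1+2^{2n-1}-2^{n-1}$, so the difference is
\[ \tfrac12M\,(2^{n-1}+\epsilon)(2^n-1). \]
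These are the values of [BG] in even rank.

(ii) For $F=\Q$, $d=3$, $\fn=(2)$ and positive definite forms, the sum of Theorem \ref{T:odd} over $\delta$ is
\[ \tfrac1{24}\,2^{-s}\bigl(\zeta(s-1)\zeta(2s-1)-\zeta(s)\zeta(2s-2)\bigr). \]
This is twice the series found in [H2], where classes are weighted by $O(L)$ instead of $SO(L)$.

(iii) Proposition \ref{P:mass} and Theorem \ref{T:local} give the finer total in each single space $V$.
\vskip 10pt

We turn to characteristic $2$, with the notation of Section 6. For a lattice $\Lambda$ in an $F$-space, let $\vol(\Lambda)=\prod_v\vol(\Lambda_v)$, the local volumes being taken in the coordinates of one $F$-basis. By the product formula, this does not depend on the basis. It equals $q_0^{\deg\Lambda}$, where $q_0$ is the order of the constant field and $\deg\Lambda$ is the degree of the vector bundle.

\begin{Thm}\label{T:two}
Let $F$ be a global field of characteristic $2$, and let $L$ be any lattice in a non-degenerate symmetric bilinear space over $F$. With $\lambda_{L_v}$ as in \eqref{E:lam2},
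\[ \Mass(L)=d_F^{\,r(r+1)/4}\,\bigl(\vol(\Lambda)\vol(\Lambda')\bigr)^{-(r+1)/2}\;\prod_{i=1}^n\zeta_F(2i)\;\prod_v\lambda_{L_v}. \]
\end{Thm}

\begin{proof}
An $F$-basis of $V_0$ gives a basis of the symmetric tensors, and so an invariant volume form $\omega$ on $G$. The classes in the genus correspond to $G(F)\backslash G(\A)/\prod_vO(L_v)$. Hence Lemma \ref{L:tam} gives
\[ \Mass(L)=d_F^{\,r(r+1)/4}\prod_v|\omega|_v(O(L_v))^{-1}. \]
Since $\underline{G}$ is smooth,
\[ |\omega|_v(O(L_v))=\vol({\rm Lie}\,\underline{G})\cdot q^{-r(r+1)/2}\,\#\underline{G}(\OO/\varpi). \]
An element $g\in GL(V_0)$ acts on the symmetric tensors with determinant $(\det g)^{r+1}$. By Theorem \ref{T:model} and the equality $\vol(\Lambda'_v)=q^{\sum a_i}\vol(\Lambda_v)$, we get
\begin{align*}
\vol({\rm Lie}\,\underline{G})&=\vol(\Lambda_v)^{r+1}\,q^{\sum_{i\leq k}\min(a_i,a_k)}\\
&=\bigl(\vol(\Lambda_v)\vol(\Lambda'_v)\bigr)^{(r+1)/2}\,q^{-\frac12\sum_{i<k}|a_i-a_k|}.
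\end{align*}
It remains to insert the number of points from Theorem \ref{T:model}.
\end{proof}

\begin{Cor}\label{C:two}
Let $L$ be an odd unimodular lattice in characteristic $2$, so that $r=d-1$ or $r=d-2$.

(i) If $r=d-1$, let $\fn(L)$ be the ideal generated locally by $Q(L_v)$. Then
\[ \Mass(L)=d_F^{\,d(d-1)/4}\,\N\fn(L)^{-d/2}\prod_{i=1}^{\lfloor(d-1)/2\rfloor}\zeta_F(2i). \]

(ii) If $r=d-2$, let $I=\prod_v[A_v:Q(L_v)]$. Then
\[ \Mass(L)=d_F^{\,d(d-1)/4}\,I^{1-d}\prod_{i=1}^n\zeta_F(2i)\prod_{v\in\Sigma}(1-q_v^{-2n}). \]
Here $\Sigma$ is empty if $B$ is degenerate on $V_0$, and otherwise it is the set of places at which $\Lambda_v$ is not unimodular.
\end{Cor}

\begin{proof}
We have $\Lambda=\Lambda'$ and $\vol(L)=1$, so $\vol(\Lambda)^{-1}=\vol(L/\Lambda)$. The radical of $\Lambda_v/\varpi_v\Lambda_v$ has dimension at most $d-r$, because $L_v/\varpi_vL_v$ is non-degenerate. An alternating form has even rank. So $n_0=n$, except at the places of $\Sigma$ in case (ii), where $n_0=n-1$. This determines the $\lambda_{L_v}$.

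In case (i), $Q$ is a multiple of the square of a linear form, and so $\vol(L/\Lambda)=\N\fn(L)^{-1/2}$. In case (ii), note that $A_v=A_v^2+\tau A_v^2$ for almost all $v$. Thus $Q$ is an isomorphism of topological groups $(V/V_0)\otimes\A\to\A$, and it takes $V/V_0$ onto $F$. These two discrete subgroups have covolumes $d_F$ and $d_F^{1/2}$. Hence $\vol(L/\Lambda)=d_F^{1/2}I^{-1}$.
\end{proof}

The following table evaluates Corollary \ref{C:uni} for the totally positive unimodular lattices whose determinant is a square in $F$.
\[
\def\arraystretch{1.5}
\begin{array}{|c|c|c|c|}\hline
d&\Q(\sqrt5)&\Q(\sqrt2)&\Q(\sqrt3)\\ \hline
3&\frac1{24}&\frac5{48}&\frac5{24}\\
4&\frac{77}{14400}&\frac{71}{2304}&\frac{71}{576}\\
5&\frac{17}{28800}&\frac{187}{23040}&\frac{391}{5760}\\ \hline
\end{array}
\]

\noindent{\bf Comments:} Some of these values can be compared with explicit lattices. Let $I_d$ be the sum of $d$ squares and $H_4$ the icosian lattice. The first column reads $\frac1{24}$, $\frac1{192}+\frac1{7200}$ and $\frac1{1920}+\frac1{14400}$. These are the contributions of $I_3$, of $I_4$ and $H_4$, and of $I_5$ and $I_1\perp H_4$. Over $\Q(\sqrt2)$, where $2$ ramifies, $\frac5{48}=\frac1{24}+\frac1{16}$ is accounted for by
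\[ I_3\qquad\text{and}\qquad I_1\perp\begin{pmatrix}2+\sqrt2&1+\sqrt2\\1+\sqrt2&2+\sqrt2\end{pmatrix}. \]

For an example in characteristic $2$, let $F=\mathbb{F}_{q_0}(\tau)$, and let $V$ have Gram matrix $\langle1\rangle\perp\left(\begin{smallmatrix}0&1\\1&\tau\end{smallmatrix}\right)$ in a basis $e_1,e_2,e_3$. Let $L_v$ be spanned by this basis for $v\neq\infty$, and by $e_1,\tau e_2,\tau^{-1}e_3$ at $\infty$. Then $I=1$, and Corollary \ref{C:two} gives the mass $q_0^{-3}$. The isometries of $L$ are the maps $1+c\,e_2\otimes e_2$, with $c$ a polynomial in $\tau$ of degree at most $2$. There are $q_0^3$ of them, so $L$ is alone in its genus.

\end{document}
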